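# A solution of the parabolic $p$-Laplace equation with a discontinuous time derivative

Claude

*Autonomous unpublished manuscript*

We prove that in every sufficiently large dimension there is an exponent $p$, close to $1$, for which the equation $u_t=\Delta_pu$ has a Lipschitz weak solution whose time derivative is discontinuous at an interior point. We also construct homogeneous $p$-harmonic functions whose critical set consists of several cones of codimension two that meet only at the vertex.

**Key words:** parabolic $p$-Laplace equation, time derivative, interior regularity, homogeneous solutions, critical set.

## 1. Statement of the problem and the main result

We consider the equation
$$u_t=\Delta_pu\equiv\operatorname{div}(|\nabla u|^{p-2}\nabla u).\tag{1.1}$$
Its bounded weak solutions have a Hölder continuous spatial gradient. This goes back to DiBenedetto and Friedman [1]; see [2] for the whole range $p>1$. These results do not decide whether solutions are continuously differentiable in all variables, because they give no information on $u_t$.

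Integrability and fractional differentiability of $u_t$ were studied in [3]–[6]. Lee, Lian, Yun and Zhang [7] proved that $u_t$ is locally bounded for $p>2$, and time Lipschitz estimates for singular equations are treated in [8]. Hölder continuity of $u_t$ is the subject of the recent preprint [9]. We know that work only from excerpts, which point to the degenerate range $p>2$, and we do not use it.

The purpose of this paper is to show that in the singular range $1<p<2$ the time derivative need not be continuous.

We write $N=k+2$ and $X=(x,y,z)\in\mathbb R\times\mathbb R^k\times\mathbb R$. A function is called *symmetric* if it depends on $y$ only through $|y|$. Throughout,
$$1<p<2,\qquad \mu=p-1,\qquad \gamma=2-p,\qquad V(P)=|P|^{p-2}P .$$
The letters $c,C$ denote positive constants, and $f\approx g$ means $cg\le f\le Cg$. A constant is *absolute* if it does not depend on $N$ or $p$.

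**Theorem 1.1.** *There is $N_0$ such that for every $N\ge N_0$ there is $p\in(1,1+\frac1{N-2}]$ with the following property. For every $\eta>0$ there are $R>0$, two cones $\Gamma_1,\Gamma_2\subset\mathbb R^N\setminus\{0\}$ with vertex $0$, and a Lipschitz weak solution $u$ of (1.1) in $B_R\times(-1,1)$, such that $0\le u_t\le1$ and*
$$\liminf_{h\downarrow0}\frac{u(X,0)-u(X,-h)}h\ge1-\eta\quad\text{on }\Gamma_1\cap B_R,$$
$$\limsup_{h\downarrow0}\frac{u(X,0)-u(X,-h)}h\le\eta\quad\text{on }\Gamma_2\cap B_R .$$
*In particular, the essential oscillation of $u_t$ in every neighbourhood of $(0,0)$ is at least $1-2\eta$.*

Thus Lipschitz continuity in time cannot in general be improved to $C^1$. The exponent $p$ is produced by a degree argument, and we do not compute $N_0$. We make no claim about other exponents or small dimensions.

The mechanism is the following. Formally, $u_t$ solves a linear heat equation with conductivity comparable to $|\nabla u|^{-\gamma}$. A set of codimension two on which $\nabla u$ vanishes to high order acts as a perfect conductor. Two conical conductors that meet only at their vertex can be held at different values of $u_t$.

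The plan of the proof is as follows. Section 2 contains auxiliary inequalities. In Section 3 we study an axially symmetric homogeneous solution and its linearization. Solutions of this kind go back to Krol' [10]; see also [11], [12].

In Section 4 we obtain from it a stationary solution $w$ with at least two critical cones, by Krasnosel'skii's degree method for bifurcation [13]. Section 5 treats the equation linearized at $w$.

In Section 6 we choose boundary data for which $u(\cdot,0)$ is asymptotic to $w$ at the origin. This is a Lyapunov–Perron argument, in the spirit of the construction of minimal surfaces with a prescribed tangent cone in [14]. Section 7 estimates the difference quotients in time, and Section 8 completes the proof.

## 2. Auxiliary results

We use the comparison principle, Hopf's lemma, and the following known facts.

**(R1)** [16]–[18]. Bounds for $\|\Delta_pu\|_{L^\infty}$ and $\|u\|_{L^p}$ imply an interior $C^{1,\alpha}$ bound. The same holds up to a smooth part of the boundary on which the Dirichlet data are bounded in $C^2$. The constants are locally uniform in $p$. A $p$-harmonic function with $p<2$ lies in $W^{2,2}_{loc}$, and it is smooth where its gradient does not vanish.

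**(R2)** [19]. Planar $q$-harmonic functions with $q>2$ belong to $C^{1,1/3}_{loc}$.

**(R3)** [20], [21]. Consider a planar uniformly elliptic equation in nondivergence form with bounded measurable coefficients. In a small disc it has a positive $W^{2,q}$ solution for some $q>2$. If there is no zero order term, the complex gradient of a $W^{2,2}$ solution is locally a nonvanishing continuous function times the composition of a holomorphic function with a quasiconformal map.

For $\varepsilon\ge0$ put
$$\Phi_\varepsilon(a,t)=(a+\varepsilon t)^{-\gamma}t^2,\qquad W_\varepsilon(P,Q)=\frac{V(P+\varepsilon Q)-V(P)}\varepsilon,\qquad W_0(P,Q)=DV(P)Q .$$
The function $\Phi_\varepsilon$ is convex in $t$ and decreasing in $a$, and $\sqrt{\Phi_\varepsilon}$ is subadditive in $t$. Moreover, $\Phi_\varepsilon\approx\min(a^{-\gamma}t^2,\varepsilon^{-\gamma}t^p)$, and $\Phi_\varepsilon(a,\theta t)\le\theta^p\Phi_\varepsilon(a,t)$ for $\theta\le1$. The usual inequalities for shifted $N$-functions (cf. [22]) read, uniformly in $\varepsilon$,
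$$W_\varepsilon\cdot Q\ge c\,\Phi_\varepsilon(|P|,|Q|),\qquad |W_\varepsilon|\,t\le\eta\,\Phi_\varepsilon(|P|,|Q|)+C_\eta\Phi_\varepsilon(|P|,t),\tag{2.1}$$
$$|W_\varepsilon-W_0|\le C\varepsilon|P|^{-1}\Phi_\varepsilon(|P|,|Q|).\tag{2.2}$$

**Lemma 2.1.** *Let $0\le\varepsilon_i\to0$ and $p_i\to p$, and let $a_i$ converge locally uniformly to a positive continuous function $a$. Suppose $\int(\Phi_{\varepsilon_i}(a_i,|\nabla f_i|)+|f_i|)\le C$. Then a subsequence converges to some $f$ weakly in $W^{1,q}_{loc}$, $1<q<p$, and for compact $K$*
$$\int a^{-\gamma}|\nabla f|^2\le\liminf\int\Phi_{\varepsilon_i}(a_i,|\nabla f_i|),\qquad\int_K\Phi_{\varepsilon_i}(a_i,|f_i|)\to\int_Ka^{-\gamma}f^2 .$$

**Proof.** Locally $\Phi_{\varepsilon_i}\ge ct^q-C$, which gives the subsequence. The first relation follows from convexity. If $f_i^r$ is the mollification at scale $r$, Jensen's inequality gives $\int_K\Phi_{\varepsilon_i}(a_i,|f_i-f_i^r|)\le Cr$. Since $f_i^r\to f^r$ uniformly on $K$, the second relation follows from the subadditivity of $\sqrt{\Phi_\varepsilon}$. ∎

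**Lemma 2.2.** *Let $s=|(x,y)|$, $d\ge1$ and $k\ge\gamma(d-1)+2$. For Lipschitz $f$ with compact support in $\mathbb R^{k+1}$,*
$$\int\Phi_\varepsilon(s^{d-1},|f|/s)\le C\int\Phi_\varepsilon(s^{d-1},|\nabla f|).$$

**Proof.** Let $I$ be the integrand on the left. We have $a\partial_a\Phi_\varepsilon\ge-\gamma\Phi_\varepsilon$ and $0\le t\partial_t\Phi_\varepsilon\le2\Phi_\varepsilon$. Hence
$$-s\partial_sI\le(\gamma(d-1)+2)I+\partial_t\Phi_\varepsilon\,|\nabla f|.$$
Insert this into $(k+1)\int I=-\int s\partial_sI$ and apply Young's inequality. ∎

## 3. The model problem with axial symmetry

Put $x=s\sin\theta$ and $|y|=s\cos\theta$. We seek a $p$-harmonic function $v=-s^dg(\theta)$ in $\mathbb R^{k+1}$ that is odd in $x$. Write $(dg,g')=R(\cos\alpha,\sin\alpha)$ with $R>0$, and set
$$G=\cos^2\alpha+\mu\sin^2\alpha,\quad b=(k-1)\tan\theta,\quad D=k-1-\gamma(d-1),\quad K=d+D=k+\mu(d-1).$$
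The equation $\Delta_pv=0$ and the identity $(R\cos\alpha)'=dR\sin\alpha$ are together equivalent to
$$G\alpha'=-\mu d\sin^2\alpha-K\cos^2\alpha+b\sin\alpha\cos\alpha,\tag{3.1}$$
$$GR'/R=-D\sin\alpha\cos\alpha+b\sin^2\alpha.\tag{3.2}$$
We impose $\alpha(0)=\pi/2$ and $\alpha(\pi/2)=-\pi$.

The right side of (3.1) decreases strictly in $d$. So the solution issuing from $\theta=0$ decreases in $d$, and it tends to $-\infty$ as $d\to\infty$. The unique solution issuing from the regular singular point $\theta=\pi/2$ increases in $d$. For $d=1$ these two solutions are $\pi/2-\theta$ and $-\pi/2-\theta$. Hence they match for exactly one $d=d(p)>1$.

The resulting function $v$ is smooth off the origin and depends continuously on $p$. It satisfies
$$|\nabla v|\approx s^{d-1},\qquad v(1,0)>0,\qquad v_x(0,y)<0\ \ (y\ne0).\tag{3.3}$$
By (3.1), $\alpha$ crosses multiples of $\pi/2$ only downwards. It equals $0$ at one point $\theta_1$ and $-\pi/2$ at one point $\theta_2$, and $\alpha>-\pi$ on $[0,\pi/2)$.

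Let $L'=\operatorname{div}(DV(\nabla v)\nabla\,\cdot)$ in $\mathbb R^{k+1}$. Introduce the variables
$$\hat s=e^\tau=s\exp\Big(\gamma\int_0^\theta\frac{\sin\alpha\cos\alpha}G\Big),\qquad \xi=\int_0^\theta\frac1G ,$$
and denote $d/d\xi$ by a dot. Completing the square and using (3.2), we find that on symmetric functions the quadratic form of $L'$ is a constant multiple of
$$\iint e^{D\tau}M(\xi)\,(\mu f_\tau^2+f_\xi^2)\,d\tau\,d\xi,\qquad\dot M=-bM,\quad M(0)=1 .$$
Consequently
$$L'(\hat s^\lambda\psi)=|\nabla v|^{-\gamma}s^{-2}G^{-1}\hat s^\lambda\big(\ddot\psi-b\dot\psi+\mu\lambda(\lambda+D)\psi\big).\tag{3.4}$$

For $D>0$, the Sturm–Liouville problem with $\psi(0)=0$ and $\psi$ regular at $\theta=\pi/2$ has simple eigenvalues $\mu\lambda_i(\lambda_i+D)$, where $0<\lambda_1<\lambda_2<\dots$. Denote the eigenfunctions by $\psi_i$, with $\psi_1>0$. Since $g$ has exactly one zero in $(0,\pi/2)$, we have $\lambda_2=d$, and we may take $v=-\hat s^d\psi_2$.

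**Lemma 3.1.** *Let $l=402$. There is an absolute constant $d_*$ such that for all large $k$ there is a compact interval $J\subset(1,1+1/k]$ on which $d\le d_*-1$ and the function*
$$\delta(p)=\lambda_1+l-d$$
*takes both signs.*

**Proof.** Let $\mu=1/(ak)$ with $1\le a\le a_*$, and let $k$ be large in terms of $a_*$. The constants $c,C$ in this proof are absolute and independent of $a_*$.

For $\theta\le\theta_*=\arctan\sqrt{\mu d/k}$ we have $b\le\sqrt{\mu dk}$. Thus $-2G\alpha'\ge\mu d\sin^2\alpha+k\cos^2\alpha$ there, and
$$\theta_*\le\int_{-\pi}^{\pi/2}\frac{2G\,d\alpha}{\mu d\sin^2\alpha+k\cos^2\alpha}\le3\pi\Big(\frac1k+\sqrt{\frac\mu{dk}}\Big)\le\frac{6\pi}k .$$
Therefore $d\le400a$, $D>0$ and $\max(d,K)\le k+1$. Also $\nu:=\sqrt{\mu dK}\le21$.

Next, $b(\theta_2)<2\nu$. Otherwise, for $\theta>\theta_2$ the right side of (3.1) would be positive at the angle in $(-\pi,-\pi/2)$ whose tangent is $\sqrt{K/(\mu d)}$, and $\alpha$ could not descend to $-\pi$. It follows that $|\alpha'|\le2(k+1)$ on $(\theta_1,\theta_2)$, so that $b(\theta_2)-b(\theta_1)\ge1/2$. In particular,
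$$\nu\ge1/4,\qquad d\ge a/20,\qquad b\le2\nu-1/2\ \text{ on }(0,\theta_1).$$

Let $\xi_1,\xi_2$ correspond to $\theta_1,\theta_2$. The function $Y=\dot\psi_2/\psi_2=\mu d\tan\alpha$ solves $-\dot Y=Y^2-bY+\nu^2$. On $(0,\xi_1)$ it falls from $+\infty$ to $0$, with $-\dot Y\ge(Y-\nu)^2+Y/2$. Hence $\xi_1\le C$. On $(\xi_1,\xi_2)$ it falls from $0$ to $-\infty$, with $-\dot Y\le C(1+Y^2)$. Hence $\xi_2-\xi_1\ge c$.

Since $b\le42$ on $(0,\xi_2)$, we obtain $\int_{\xi<\xi_1}M\le C$ and $\int_{\xi>\xi_1}M\ge c$. The Rayleigh quotient of $\psi_2(\min(\xi,\xi_1))$ now gives
$$\frac{\lambda_1(\lambda_1+D)}{d(d+D)}\le\frac{\int_{\xi<\xi_1}M\psi_2^2}{\int_{\xi<\xi_1}M\psi_2^2+\psi_2(\xi_1)^2\int_{\xi>\xi_1}M}\le1-c .$$
Thus $d-\lambda_1\ge cd/2\ge ca/40$. So $\delta>0$ at $a=1$, and $\delta<0$ at $a=a_*$ if $a_*$ is a large absolute constant. ∎

From now on $k$ is larger than an absolute constant, chosen in terms of $d_*$. In particular,
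$$\mu(d_*+1)\le\tfrac12,\qquad\mu<\tfrac1{30},\qquad k\ge2d_*+4 .$$

## 4. Construction of the stationary solution

For $y\ne0$ put $\zeta=(x,z)/|y|\in\mathbb R^2$.

**Theorem 4.1.** *For some $p\in J$ there is a symmetric $p$-harmonic function $w$ in $\mathbb R^N$, homogeneous of degree $e\in(1,d_*]$, whose critical set is*
$$\Gamma=\{0\}\cup\Gamma_1\cup\dots\cup\Gamma_n,\qquad\Gamma_a=\{\zeta=\zeta_a\},\qquad n\ge2 .$$
*Near $\Gamma_a$, with $\rho=|\zeta-\zeta_a|$, there is a nondecreasing function $\omega=\omega_a$ such that*
$$|\nabla w|\approx|X|^{e-1}\omega(\rho),\qquad\omega(2\rho)\le C\omega(\rho),\qquad\omega(\theta\rho)\le C\theta^{10}\omega(\rho)\quad(\theta\le1).\tag{4.1}$$

The proof occupies the rest of this section.

### 4.1. The linear problem on the sphere

Regard $v$ as a function on $\mathbb R^N$ that is independent of $z$. The linearized operator is $L_v=L'+|\nabla v|^{-\gamma}\partial_z^2$. In Sections 4.1 and 4.2 all unknowns and test functions are symmetric, odd in $x$ and even in $z$.

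Let $\Sigma$ be the unit sphere, and call its two points with $s=0$ the poles. Let $H_p$ be the space on $\Sigma$ with squared norm $\int|\nabla v|^{-\gamma}(\phi^2+|\nabla_\Sigma\phi|^2)$. The poles have zero capacity for this norm. So there are increasing finite-dimensional spaces $H^j$ of smooth functions vanishing near the poles whose union is dense in every $H_p$. Functions on $\Sigma$ are extended with degree zero when multiplied by powers of $|X|$.

Define $\mathcal B_i:H_p\to H_p^*$ by
$$-L_v(|X|^{d+t}\phi)\big|_\Sigma=(\mathcal B_0+t\mathcal B_1+t^2\mathcal B_2)\phi .$$

For small $|\delta|$ we construct a solution of $L_v\Psi=0$ of the form
$$\Psi=\sum_{i=0}^{l/2}z^{l-2i}\Psi_i(x,y),\qquad\Psi_0=\hat s^{\lambda_1}\psi_1,\qquad L'\Psi_{i+1}=-(l-2i)(l-2i-1)|\nabla v|^{-\gamma}\Psi_i .$$
By (3.4), for $i<l/2$ we can take $\Psi_i$ homogeneous of degree $\lambda_1+2i<d$. The last degree, $d+\delta$, is close to $\lambda_2$. There we take a homogeneous function whose angular part is orthogonal to $\psi_2$, plus a term $c_pv(\hat s^\delta-1)/\delta$. Such quotients are understood as logarithms when $\delta=0$. All terms depend continuously on $p$, and
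$$\Psi=|X|^{d+\delta}\phi_p+c_pv\,\frac{|X|^\delta-1}\delta,\qquad\phi_p=\Psi|_\Sigma .$$
The equation $L_v\Psi=0$ becomes
$$\mathcal B_0\phi_p+c_p\mathcal B_1v+\delta\mathcal R_p=0,\qquad\mathcal R_p=\mathcal B_1\phi_p+\mathcal B_2(\delta\phi_p+c_pv).\tag{4.2}$$

Define an operator from $H_p\times\mathbb R^2$ to $H_p^*\times\mathbb R^2$ by
$$\mathcal M_p(\phi,\kappa,m)=\Big(\mathcal B_0\phi+\kappa\mathcal B_1v+m\mathcal R_p,\ \int_\Sigma\phi v,\ \int_\Sigma\phi\phi_p\Big).$$

**Lemma 4.2.** *For small $|\delta(p)|$ and large $j$, the operator $\mathcal M_p$ and its Galerkin restrictions to $H^j\times\mathbb R^2$ are uniformly bounded below.*

**Proof.** First let $\delta=0$ and $\mathcal M_p(\phi,\kappa,m)=0$. By (4.2), the function
$$U=|X|^d\Big(\phi+(m\phi_p+\kappa v|_\Sigma)\log|X|+\tfrac12mc_p\,v|_\Sigma\log^2|X|\Big)$$
solves $L_vU=0$. It has locally finite energy and polynomial growth, and the origin is removable. The coefficients do not depend on $z$. Caccioppoli's inequality for repeated difference quotients in $z$ therefore shows that $U$ is a polynomial in $z$, say of degree $n'$.

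The leading coefficient of $U$ is annihilated by $L'$ and is homogeneous of degree $d-n'$ up to logarithms. Its component along $\psi_i$ is a combination of $\hat s^{\lambda_i}$ and $\hat s^{-D-\lambda_i}$, and the second power has infinite energy. So either $n'=l$ and the coefficient is a multiple of $\Psi_0$, or $n'=0$ and it is a multiple of $v$. Subtracting a multiple of $\Psi$ and repeating, we get $U\in\operatorname{span}(\Psi,v)$. The orthogonality conditions give $U=0$, hence $(\phi,\kappa,m)=0$.

If the lemma failed, there would be unit vectors whose images tend to zero, along a sequence with $\delta(p_i)\to0$ and $j_i\to\infty$. By Lemmas 2.1 and 2.2, the weighted $L^2$ norms of their first components converge along a subsequence. By Gårding's inequality the weak limit is nonzero. It lies in the kernel of some $\mathcal M_p$ with $\delta(p)=0$, a contradiction. ∎

Choose $[p_1,p_2]\subset J$ on which Lemma 4.2 applies and such that $\delta(p_1)\delta(p_2)<0$.

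### 4.2. The nonlinear problem on the sphere

Put $e=d+\varepsilon\kappa$, $e^*=1-N-\mu(e-1)$ and $\nabla_e\phi=e\phi X+\nabla_\Sigma\phi$. For $\varepsilon>0$, the function $w=|X|^e(v|_\Sigma+\varepsilon\phi)$ is $p$-harmonic off the origin exactly when
$$F_\varepsilon[\chi]\equiv\int_\Sigma\Big(W_\varepsilon(\nabla v,\nabla_e\phi+\kappa vX)\cdot\nabla_{e^*}\chi-\mu\kappa\,V(\nabla v)\cdot X\,\chi\Big)$$
vanishes for all $\chi$. For $\varepsilon=0$ we have $F_0=\mathcal B_0\phi+\kappa\mathcal B_1v$. Consider the following system for $(\phi,\kappa,p)\in H^j\times\mathbb R\times[p_1,p_2]$:
$$F_\varepsilon=0\ \text{ on }H^j,\qquad\int_\Sigma(\phi-\phi_p)v=\int_\Sigma(\phi-\phi_p)\phi_p=0.\tag{4.3}$$

Let $\mathcal N=\kappa^2+\int\Phi_\varepsilon(|\nabla v|,|\phi|+|\nabla_\Sigma\phi|)$. If $|\varepsilon\kappa|\le1$, testing with $\phi$ and using (2.1) gives
$$\mathcal N\le C\Big(\kappa^2+\|\phi\|_{L^1}^2+\int_\Sigma\Phi_\varepsilon(|\nabla v|,|\phi|)\Big).\tag{4.4}$$

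Take any sequence of solutions with $\varepsilon\to0$, $j\to\infty$ and $\mathcal N$ bounded. By Lemma 2.1 and (2.2), a subsequence converges to a solution of $F_0=0$ that satisfies the two constraints. Lemma 4.2 and (4.2) identify the limit:
$$\phi=\phi_p,\qquad\kappa=c_p,\qquad\delta(p)=0.\tag{4.5}$$
The right side of (4.4) converges, by Lemmas 2.1 and 2.2. Hence $\limsup\mathcal N\le C_1$, where $C_1$ does not depend on the sequence. So for all small $\varepsilon\ge0$ and large $j$, the system (4.3) has no solution on the boundary of the set $\{\mathcal N<C_1+1,\ p_1<p<p_2\}$.

We compute its Brouwer degree at $\varepsilon=0$. Add an unknown $m$, the term $m\mathcal R_p$, and the equation $m=0$. By Lemma 4.2, the other equations determine $(\phi,\kappa,m)$ uniquely and continuously in $p$. After enlarging $C_1$, these solutions satisfy $\mathcal N\le C_1$. Their last component $m_j(p)$ tends to $\delta(p)$ as $j\to\infty$, by (4.2) and density. Up to sign, the degree is that of $m_j$ on $(p_1,p_2)$, which is $\pm1$. Thus (4.3) is solvable.

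Fix a small $\varepsilon>0$ and let $j\to\infty$. Along a subsequence, $\kappa_j$ and $p_j$ converge, and $\phi_j\to\phi$ weakly in $W^{1,q}$ for $q<p$ and strongly in $L^{q_1}$ for some $q_1>p$. Test with $\phi_j-\chi$, where $\chi\in\bigcup H^j$ is close to $\phi$ in $W^{1,p}$. Replacing $\nabla_{e^*}$ by $\nabla_e$ costs at most $C\|\phi_j-\chi\|_{L^{q_1}}$. The strict monotonicity of $V$ then gives convergence of the gradients in measure.

We obtain a homogeneous $p$-harmonic function $w=w_\varepsilon$ in $\mathbb R^N$, since the $z$-axis has zero capacity. Along a sequence $\varepsilon\to0$, (4.5) holds for these solutions too. By (R1), $w-v\to0$ in $C^1_{loc}$. Away from the $z$-axis, $w-v$ therefore solves a uniformly elliptic linear equation with smooth coefficients, and
$$(w-v)/\varepsilon\to\Psi\quad\text{in }C^1_{loc}(\{s>0\}).\tag{4.6}$$

### 4.3. Location of the critical set

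Let $\mathcal C=\{x>0,\ s<r_0z\}$ with $r_0$ small, and put
$$\tilde v=z^{e-d}(v+\varepsilon\hat s^d\psi_1)=v+\varepsilon v_1 .$$
This function is homogeneous of degree $e$. Since $d>\lambda_1$, formula (3.4) gives, at $z=1$,
$$L_vv_1\ge(c-Cs^2)|\nabla v|^{-\gamma}xs^{d-3}.$$
The remainder $\Delta_p\tilde v-\varepsilon L_vv_1$ is odd in $x$, and its gradient is at most $C\varepsilon^2|\nabla v|^{-\gamma}s^{d-3}$. Hence $\Delta_p\tilde v\ge0$ in $\mathcal C$ for small $r_0$ and $\varepsilon$.

At $z=1$, for $x>0$ and small $s$, we have $\Psi\ge cxs^{\lambda_1-1}$ and $|v_1|\le Cxs^{d-1}$. Fix a small $r_0$ and then a small $\varepsilon$. By (4.6), $w-\tilde v\ge c\varepsilon x$ on $\{z=1,\ s=r_0,\ x>0\}$. Consequently $w\circ O\ge\tilde v$ on $\partial\mathcal C$ for every rotation $O$ of the variables $(y,z)$ sufficiently close to the identity.

Test the spherical forms of the inequality for $\tilde v$ and the equation for $w\circ O$ with $\chi=(\tilde v-w\circ O)_+$ on $\mathcal C\cap\Sigma$. By (2.1) and Lemma 2.2,
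$$\int\Phi_1(s^{d-1},|\nabla_\Sigma\chi|)\le C\int\Phi_1(s^{d-1},\chi)\le Cr_0^p\int\Phi_1(s^{d-1},|\nabla_\Sigma\chi|),$$
with $C$ independent of $r_0$ and $\varepsilon$. Thus $\chi=0$, that is, $w\circ O\ge\tilde v$ in $\mathcal C$.

By (3.3), $\tilde v>0$ on $\mathcal C\cap\{y=0\}$. Varying $O$, we see that $w>0$ on this set, and also at all points with $x>0$ near the pole $(0,0,1)$. Hopf's lemma gives $w_x>0$ at the pole.

At a critical point $w=0$, by Euler's identity. Outside the cone $\{s<r_0|z|\}$ there are no critical points except the origin, because $w$ is $C^1$-close to $v$. Together with the symmetries, this shows that $\Gamma\setminus\{0\}$ avoids $\{y=0\}$.

Finally, $w$ vanishes on $\{x=0\}$. On this hyperplane $w_x$ is positive at both poles and negative where $z=0$. So $w$ has critical points with $z>0$ and with $z<0$.

### 4.4. Behaviour near the critical set

Write $w=|y|^eg(\zeta)$. By (R1), $g\in W^{2,2}_{loc}$ solves an equation of the type in (R3). Divide $g$ by a positive local solution and apply (R3) at a critical point $\zeta_a$, where $g=0$. The holomorphic function is not identically zero, since otherwise connectedness would give $w\equiv0$.

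Hence the critical points are isolated, and therefore finite in number. Moreover, $|g|+|\nabla g|$ is comparable to a power of the modulus of a quasiconformal map that vanishes at $\zeta_a$. Quasisymmetry gives the first two relations in (4.1).

We claim that there is $\theta_0>0$ such that each small $\rho$ admits $\theta\in[\theta_0,1/2]$ with $\omega(\theta\rho)\le\theta^{10}\omega(\rho)$. Iterating this claim proves the third relation.

If the claim fails, there are $\rho_i\to0$ with $\omega(\theta\rho_i)>\theta^{10}\omega(\rho_i)$ for all $\theta\in[1/i,1/2]$. For $X_0\in\Gamma_a$, the functions $w(X_0+\rho_iY)/(\rho_i\omega(\rho_i))$ subconverge in $C^1_{loc}$. By symmetry and homogeneity, the limit $U$ is a $p$-harmonic function of the two variables normal to $\Gamma_a$. It satisfies $\nabla U(0)=0$ and $|\nabla U(Y)|\ge c|Y|^{10}$ near $0$.

On the other hand, $V(\nabla U)$ is the rotated gradient of a $p/(p-1)$-harmonic function. So (R2) gives $|\nabla U|\le C|Y|^{1/(3\mu)}$, which is impossible because $\mu<1/30$. Theorem 4.1 is proved. ∎

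## 5. The linearization of the problem

From now on $p$ and $w$ are fixed, and constants may depend on them. **We write $d$ for the degree of $w$**, and put
$$\sigma=\gamma(d-1),\qquad\mathcal A=DV(\nabla w),\qquad L=\operatorname{div}(\mathcal A\nabla\,\cdot).$$
Note that $2+\sigma\ge d+1/2$.

For a small $\rho_0$, let $\Omega_a=\{\rho<\rho_0\}$ be disjoint conical neighbourhoods of the $\Gamma_a$. Let $\Omega$ be their union, and let $\Omega'$ be the corresponding union with $\rho_0/2$. In $\Omega_a$ a symmetric function depends on the three variables $(r,\zeta)$, where $r=|X|$, and $dX\approx r^{N-1}dr\,d\zeta$. Fix smooth symmetric functions $0\le\chi_a\le1$ of degree zero, supported in $\Omega_a$ and equal to $1$ near $\Gamma_a$.

Put
$$E_\varepsilon(f;U)=\int_U\Phi_\varepsilon(|\nabla w|,|\nabla f|),\qquad E_\varepsilon(f)=E_\varepsilon(f;B_1).$$
Then $E_0(\chi_a)<\infty$, because $N>2+\sigma$. Let $\mathcal H_0$ be the space of symmetric functions in $W_0^{1,2}(B_1)$ with finite $E_0$. Let $\mathcal S$ be the Hilbert space of symmetric functions $f$, modulo constants, such that $\|f\|^2=E_0(f)<\infty$ and $\int\mathcal A\nabla f\cdot\nabla\chi=0$ for all $\chi\in\mathcal H_0$.

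We call a symmetric function $f$ an *$\varepsilon$-solution* if $|\Delta_p(w+\varepsilon f)|\le\varepsilon^2$ in $B_1$. A $0$-solution is an element of $\mathcal S$.

**Lemma 5.1.** *Let $0\le\varepsilon_i\to0$, and let $f_i$ be $\varepsilon_i$-solutions.*

*(a) If $E_{\varepsilon_i}(f_i)\le C$, then a subsequence converges in $L^1$, modulo constants, to some $f\in\mathcal S$, and $E_{\varepsilon_i}(f_i-f;B_{1/2})\to0$.*

*(b) If $\varepsilon_i>0$ and $f_i-\phi_i\in W_0^{1,p}(B_1)$, where $\phi_i\to\phi$ in $\mathcal S$, then $E_{\varepsilon_i}(f_i-\phi)\to0$.*

**Proof.** In case (b), testing with $f_i-\phi_i$ bounds the energy. So in both cases we may assume that $f_i\rightharpoonup f$ in $W^{1,p}$, with $E_0(f)<\infty$.

Write $W_i(f)=W_{\varepsilon_i}(\nabla w,\nabla f)$. For $\chi\in\mathcal H_0$ we can pass to the limit in $\int W_i(f_i)\cdot\nabla\chi$. Away from $\Gamma$ this follows from (2.2), and a neighbourhood $U$ of $\Gamma$ contributes at most $C\eta+C_\eta E_0(\chi;U)$, by (2.1). Thus $f\in\mathcal S$.

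Put $g_i=f_i-f$. Discarding in the same way a neighbourhood of $\Gamma$ and the set where $\nabla f$ is large, we get $\int_{B_{r_i}}W_i(f)\cdot\nabla g_i\to0$ for any radii $r_i\le1$. Suppose also that
$$\int_{B_{r_i}}W_i(f_i)\cdot\nabla g_i\to0.\tag{5.1}$$
Then (2.1) gives $\int_{B_{r_i}}\Phi_{\varepsilon_i}(|\nabla w+\varepsilon_i\nabla f|,|\nabla g_i|)\to0$. Where $|\nabla g_i|\ge\eta|\nabla f|$, this integrand is at least $c_\eta\Phi_{\varepsilon_i}(|\nabla w|,|\nabla g_i|)$. The energy of $g_i$ on the remaining set is at most $\eta^2E_0(f)$. So (5.1) implies $E_{\varepsilon_i}(g_i;B_{r_i})\to0$.

In case (b), $f-\phi\in\mathcal H_0$ up to a constant, so $f=\phi$. Testing with $f_i-\phi_i$ gives (5.1) with $r_i=1$.

In case (a), choose $r_i\in(1/2,3/4)$ so that on $\partial B_{r_i}$ the energy of $g_i$ is bounded and its $L^1$ norm tends to zero. We claim that there are numbers $m_{i,a}\to0$ such that
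$$\int_{\partial B_{r_i}}\Phi_{\varepsilon_i}(|\nabla w|,|g_i-M_i|)\to0,\qquad M_i=\sum_am_{i,a}\chi_a.\tag{5.2}$$

To see this, work in the discs $D_\rho=\{|\zeta-\zeta_a|<\rho\}$ and omit the index $i$. Let $n_\rho$ be the mean of $|\nabla g|$ over $D_\rho$. Jensen's inequality gives $\rho^2\Phi_\varepsilon(\omega(\rho),n_\rho)\le C$. Define $\rho_c$ by $\rho_c\,\omega(\rho_c)^{p/2}=\varepsilon$. Then
$$\rho\,n_\rho\le C\omega(\rho)^{\gamma/2}\qquad(\rho\ge\rho_c).$$
Let $m$ be the mean of $g$ over $D_{\rho_c}$, or the limit of the means if $\varepsilon=0$. The planar Sobolev–Poincaré inequality for $W^{1,1}\subset L^2$ and summation over dyadic radii give
$$\int_{D_\rho}|g-m|^2\le C\rho^2\omega(\rho)^\gamma\qquad(\rho\ge\rho_c).$$
It follows that $m_{i,a}\to0$. A dyadic annulus of radius $\rho\ge\rho_c$ contributes at most $C\rho^2$ to (5.2). The disc $D_{\rho_c}$ contributes at most $C\varepsilon^{-\gamma}\int_{D_{\rho_c}}|g-m|^p\le C\rho_c^p$. Away from $\Gamma$, Lemma 2.1 applies. This proves (5.2).

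Now put
$$\tilde g_i=M_i+\vartheta(|X|)\,(g_i-M_i)(r_iX/|X|),$$
where $\vartheta$ vanishes below $r_i-h$ and rises linearly to $1$ at $r_i$. By (5.2), $\limsup E_{\varepsilon_i}(\tilde g_i;B_{r_i})\le Ch$. Test the equation for $f_i$ with $g_i-\tilde g_i$ in $B_{r_i}$, use (2.1), and let $h\to0$. This gives (5.1). ∎

In particular, the operator $Tf=f(\cdot/2)$ is compact on $\mathcal S$.

**Lemma 5.2.** *Each $f\in\mathcal S$ has a constant value $f_a$ on $\Gamma_a$, and in $\Omega_a\cap\{1/4\le r\le3/4\}$*
$$|\nabla^j(f-f_a)|\le C\|f\|\rho^{3-j},\qquad j=0,1,2.$$
*Moreover, there is $\Theta\in\mathcal S$ with $0\le\Theta\le1$, $\Theta_1=1$ and $\Theta_a=0$ for $a\ne1$, such that for $0<r\le1/2$ and $j\le2$*
$$|\nabla^j\Theta|\le Cr^{-j},\qquad|\nabla^j(\Theta-\Theta_a)|\le Cr^{-j}\rho^{3-j}\ \text{ in }\Omega_a.\tag{5.3}$$

**Proof.** Let $I\Subset(0,1)$ be an interval. By (4.1), the Dirichlet integral of $f$ over the cylinder $I\times D_\rho$ is at most $C\rho^{10\gamma}\|f\|^2\le C\rho^9\|f\|^2$. By Poincaré's inequality on convex sets, the means over these cylinders converge to a number $f_a$, and
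$$\int_{I\times D_\rho}|f-f_a|^2\le C\rho^9\|f\|^2 .$$
By (4.1) and (R1), on balls of radius $c\rho$ at distance about $\rho$ from $\Gamma_a$ the rescaled and normalized operator $L$ is uniformly elliptic, with uniformly smooth coefficients. Interior estimates in the three variables $(r,\zeta)$ give the first assertion.

Let $\Theta$ minimize $\int\mathcal A\nabla f\cdot\nabla f$ over $\chi_1+\mathcal H_0$. Truncation gives $0\le\Theta\le1$. Extend $\Theta-\chi_1$ by zero and apply the argument with the means on an interval $I$ containing $1$. This identifies the values $\Theta_a$.

Since $T$ is compact, Ehrling's lemma gives $\|Tf\|\le\frac12\|f\|+C\|f\|_{L^1}$ on $\mathcal S$. So the norms $\|T^j\Theta\|$ are bounded, and (5.3) follows by scaling. ∎

## 6. The choice of the boundary data

Put $\beta=1/100$.

**Theorem 6.1.** *There are $C$ and $\beta_1\in(0,1)$ with the following property. For every small $R$ there is a symmetric solution of (1.1) in $B_R\times(-1,1)$ with $0\le u_t\le1$ and $u_t=\Theta$ on $\partial B_R$, such that*
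$$|u(X,0)-w(X)|\le C|X|^{d+3\beta},\qquad X\in\Omega\cap B_R,\tag{6.1}$$
$$|\nabla u(X,t)-\nabla w(X)|\le Cr^{d-1+\beta_1},\qquad|X|\le r\le R,\quad|t|\le r^{d+\beta}.\tag{6.2}$$

**Proof.** Choose $\kappa\in(1/8,1/4)$ so that the compact operator $2^{d+\kappa}T$ has no spectrum on the unit circle. Let $P$ be the spectral projection onto its finite-dimensional expanding space $\mathcal S_+$. Take a power
$$\mathcal Tf=\theta^{-d-\kappa}f(\theta\,\cdot)$$
of this operator with $\|\mathcal T(1-P)\|\le1/8$ and $\|\mathcal T^{-1}|_{\mathcal S_+}\|\le1/2$.

Functionals $f\mapsto\int f\psi$, with $\psi$ bounded and of mean zero, are dense in $\mathcal S^*$. So we can approximate $P$ by a continuous linear map $\Pi:L^1(B_1)/\mathbb R\to\mathcal S_+$ that is the identity on $\mathcal S_+$. If the approximation is close enough, then
$$\|\mathcal Tg\|\le\tfrac14\|g\|,\qquad\|\Pi\mathcal Tg\|\le\tfrac14\|g\|\qquad(g\in\mathcal S,\ \Pi g=0).$$
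Arguing by contradiction with Lemma 5.1(a), we obtain the following for small $\varepsilon$. If $f$ is an $\varepsilon$-solution with $\|\Pi f\|\le1$ and $E_\varepsilon(f-\Pi f)\le1$, then
$$\|\Pi\mathcal Tf-\mathcal T\Pi f\|\le\tfrac12,\qquad E_{\theta^\kappa\varepsilon}(\mathcal Tf-\Pi\mathcal Tf)\le1.\tag{6.3}$$

Let $\phi\in\mathcal S_+$ have mean zero and $\|\phi\|\le1$. Since $\mathcal S_+\subset T\mathcal S$, Lemma 5.2 bounds $\phi$ in $C^2$ near $\partial B_1$. Solve (1.1) with
$$u=w+R^{d+\kappa}\phi(X/R)+t\,\Theta\quad\text{on }\partial B_R\times(-1,1),$$
taking at $t=-1$ the $p$-harmonic function with these boundary values. Comparison with time translates gives $0\le u_t\le1$, so $0\le\Delta_pu(\cdot,t)\le1$ for each $t$. Comparison also shows that $u$ is symmetric and depends continuously on $\phi$ in $L^\infty$.

Put $r_j=\theta^jR$, $\varepsilon_j=r_j^\kappa$ and
$$f_j(X)=r_j^{-d-\kappa}\big(u(r_jX,0)-w(r_jX)\big).$$
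Then $f_{j+1}=\mathcal Tf_j$, and $f_j$ is an $\varepsilon_j$-solution because $r_j^{1-\mu(d-1)}\le r_j^{1/2}\le\varepsilon_j^2$. By Lemma 5.1(b), for small $R$ we have $\|\Pi f_0-\phi\|\le1/2$ and $E_{\varepsilon_0}(f_0-\Pi f_0)\le1$.

Set $e_0(\phi)=\Pi f_0-\phi$. For $j\ge1$, let $e_j(\phi)$ be the radial retraction of $\Pi f_j-\mathcal T\Pi f_{j-1}$ onto the closed ball of radius $1/2$. By Brouwer's theorem the equation
$$\phi=-\sum_{j\ge0}\mathcal T^{-j}e_j(\phi)$$
has a solution in the unit ball of $\mathcal S_+$. For this $\phi$, induction with (6.3) shows that no retraction is active and that
$$\Pi f_j=-\sum_{i>j}\mathcal T^{j-i}e_i,\qquad\|\Pi f_j\|\le\tfrac12,\qquad E_{\varepsilon_j}(f_j-\Pi f_j)\le1 .$$

Hence the mean of $|\nabla(u(\cdot,0)-w)|$ over $B_r$ is at most $Cr^{d-1+\kappa}$ for all $r\le R$. Subtract the constant $u(0,0)$ from $u$. Poincaré's inequality and summation over scales give
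$$\|r^{-d}u(r\,\cdot,0)-w\|_{L^1(B_1)}\le Cr^\kappa .$$
By (R1) and $|u_t|\le1$, the functions $r^{-d}u(r\,\cdot,t)$ with $|t|\le r^{d+\beta}$ are bounded in $C^{1,\alpha}(\overline B_1)$. Their $L^1$ distance to $w$ is at most $Cr^\beta$. Interpolation gives (6.2).

On $\Omega\cap\{1/2\le|X|\le1\}$, the difference $r^{-d}u(r\,\cdot,0)-w$ is a uniformly Lipschitz function of three variables. Its supremum is therefore at most $Cr^{\kappa/4}$. Since $\kappa/4\ge3\beta$, this proves (6.1). ∎

It matters below that the exponent $\beta$ in (6.1) is absolute. The exponent $\beta_1$ may depend on $N$.

## 7. The linear problem for the difference quotients

Let $u$ be given by Theorem 6.1. Put $s(\tau)=\tau^{1/(d+2\beta)}$, and define $\tau_*$ by $s(\tau_*)=R/20$.

**Theorem 7.1.** *Let $\eta>0$ be small, and let $R$ be small in terms of $\eta$. Then for $0<h\le2\tau_*$*
$$\Big|\frac{u(X,0)-u(X,-h)}h-\Theta(X)\Big|\le\eta,\qquad X\in\Omega',\quad s(h)\le|X|<R.\tag{7.1}$$

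We argue by induction over dyadic ranges of $h$, with all constants independent of $h$ and $R$. Put $\tau_i=2^ih$, and let $i_*\ge0$ be the first index with $\tau_{i_*}>\tau_*/2$. Define
$$I_0=(-2h,0],\quad s_0=h^{1/(d+\beta)};\qquad I_i=(-2\tau_i,-\tau_i],\quad s_i=s(\tau_i)\quad(1\le i\le i_*).$$
We assume (7.1) for the steps $|t|$ with $t\in I_i$, $i\ge1$. These steps lie in $[2h,2\tau_*]$. If $h>\tau_*/2$, nothing is assumed.

### 7.1. The equation and the comparison function

By the doubling property in (4.1), we can fix $0<\beta_2\le\beta_1/2$ such that $\omega_a(r^{3\beta_2/2})\ge r^{\beta_1/4}$ for all $a$ and all small $r$.

Let $t\in I_i$ and $r=|X|\ge4s_i$. Then (6.2) applies at the times $t$ and $t-h$. Outside the cusps $\{\rho<r^{\beta_2}\}$ we get
$$|\nabla w|\ge cr^{d-1+\beta_1/4}\ge2\tau_i,\qquad|\nabla u-\nabla w|\le Cr^{3\beta_1/4}|\nabla w|.\tag{7.2}$$

The quotient $q(X,t)=(u(X,t)-u(X,t-h))/h$ solves $q_t=\operatorname{div}(A\nabla q)$, where $A$ is the mean of $DV$ over the segment joining $\nabla u(X,t-h)$ and $\nabla u(X,t)$. We modify $A$ in two places.

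* Where the sum of the lengths of these gradients is less than a number $\varkappa\ll h^2$, we replace $A$ by $\varkappa^{-\gamma}I$. This changes the flux by at most $C\varkappa^\mu/h$.
* On $B_{5s_0}\times I_0$ we replace $A$ by $s_0^{-\sigma}I$. This changes the flux by at most $Ch^{-2}$.

The new matrix, again called $A$, is symmetric and bounded, and $A\ge cI$. Outside $B_{5s_0}\times I_0$,
$$A\approx\big(\varkappa+|\nabla u(X,t)|+|\nabla u(X,t-h)|\big)^{-\gamma}I .$$
No estimate below uses the global upper bound for $A$. We write $\mathcal E(\phi)=\int_{B_R}A\nabla\phi\cdot\nabla\phi$ at a fixed time.

Define $\bar\Theta$ by multiplying $\Theta-\Theta_a$ in $\Omega_a$ by a smooth cutoff function of $\rho/r^{\beta_2}$. Thus $\bar\Theta=\Theta_a$ for $\rho\le r^{\beta_2}$, and $\bar\Theta=\Theta$ outside the sets $\{\rho<2r^{\beta_2}\}$. By (5.3),
$$|\bar\Theta-\Theta|\le CR^{\beta_2},\qquad|\nabla\bar\Theta|\le C/r,\qquad|L\bar\Theta|\le Cr^{-2}|\nabla w|^{-\gamma}\,\mathbf 1_{\{r^{\beta_2}\le\rho\le2r^{\beta_2}\}}.\tag{7.3}$$

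Near the origin we do not know where $A$ is large. There we use a function of $u$ itself, whose energy is always under control. Let $g:\mathbb R\to[0,1]$ be smooth, equal to $0$ below $1/3$ and to $1$ above $2/3$. Let $\vartheta_i$ be a standard cutoff function equal to $1$ in $B_{4s_i}$ and supported in $B_{5s_i}$. Put
$$Z=(1-\vartheta_i)\bar\Theta+\vartheta_i\,g(u/t)\quad\text{on }I_i,\ i\ge1;\qquad Z=(1-\vartheta_0)\bar\Theta\quad\text{on }I_0 .$$

**Lemma 7.2.** *Let $t\in I_i$ with $i\ge1$, and let $4s_i\le|X|\le5s_i$. At $(X,t)$, either $g(u/t)=\bar\Theta$ or $|\nabla u|\ge\tau_i$.*

**Proof.** By (7.2) we may assume that $X\in\Omega_a$ and $\rho\le r^{\beta_2}$, so that $\bar\Theta=\Theta_a$. The induction hypothesis, (6.1) and (5.3) give
$$|u(\cdot,t)-w-t\Theta_a|\le2\eta|t|$$
on the closed ball with centre $X$ and radius $cr\rho$. Put $m=r^d\rho\,\omega(\rho)$, so that $|w(X)|\le Cm$. If $m\le\sqrt\eta\,|t|$, then $|u/t-\Theta_a|<1/3$ for small $\eta$, and the first alternative holds.

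Otherwise, rescale the ball to unit size and divide $u-t\Theta_a$ and $w$ by $m$. The rescaled functions differ by at most $2\sqrt\eta$. The $p$-Laplacian of the first is at most $Cr(\sqrt\eta\,\tau_i)^{-\mu}\le1$ in modulus. By (R1) and interpolation, for small $\eta$ and then small $R$,
$$|\nabla u|\ge\tfrac12|\nabla w|\ge cm/r\ge\tau_i .\qquad∎$$

On each $I_i$, the function $Y=q-Z$ satisfies
$$Y_t-\operatorname{div}(A\nabla Y)=f+\operatorname{div}F+\operatorname{div}F_\varkappa,\qquad|F_\varkappa|\le C\varkappa^\mu/h,\tag{7.4}$$
where
$$f=\operatorname{div}\big((1-\vartheta_i)\mathcal A\nabla\bar\Theta\big)-Z_t,\qquad F=A\nabla Z-(1-\vartheta_i)\mathcal A\nabla\bar\Theta .$$
On $B_{5s_0}\times I_0$ we include in $F$ the change of flux made there.

Outside $B_{5s_i}$ we have $f=L\bar\Theta$ and $F=(A-\mathcal A)\nabla\bar\Theta$. By (7.2), $|A-\mathcal A|\le Cr^{\beta_1/2-\sigma}$ on the support of $\nabla\bar\Theta$. Hence
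$$A^{-1}F\cdot F\le Cr^{\beta_1-2-\sigma}\qquad(r\ge5s_i).\tag{7.5}$$
Inside $B_{5s_i}$ we have
$$f^2+A^{-1}F\cdot F\le C\tau_i^{-6}.\tag{7.6}$$
Indeed, $|Z_t|\le C/\tau_i$, and $A\nabla g(u/t)\cdot\nabla g(u/t)\le C|\nabla u|^p\tau_i^{-2}$. The other terms of $\nabla Z$ are at most $C/\tau_i$. By (7.2) and Lemma 7.2, they vanish unless $|A|\le C/\tau_i$. The terms containing $\mathcal A$ are controlled by (7.2) and (7.3).

### 7.2. The sources outside the inner balls

**Lemma 7.3.** *Let $Y_r$ solve (7.4) with zero initial and lateral data, without $F_\varkappa$, and with $f,F$ restricted for $t\in I_i$ to the set $S=\{r\le|X|<2r\}\setminus B_{5s_i}$. Then $|Y_r|\le Cr^{\beta_2/2}$.*

**Proof.** Put $\bar\rho=r^{\beta_2}$ and $\rho'=\bar\rho^{3/2}$. We first show that for symmetric $\phi\in W_0^{1,2}(B_R)$
$$\int_SA^{-1}F\cdot F\,\phi^2\le C\bar\rho^{\,2}\mathcal E(\phi),\qquad\int_S|f|\phi^2\le C\bar\rho\,\mathcal E(\phi).\tag{7.7}$$
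Outside $B_{5s_i}$ we have $A\ge c|X|^{-\sigma}$. The first inequality follows from (7.5) and Hardy's inequality on the rays from $S$ to $\partial B_R$.

On those rays for which $\rho\le\rho'$, (6.2) and the inequality $r^{\beta_1}\le\omega(\rho')$ give the stronger bound $A\ge c\,(|X|^d\omega(\rho')/r)^{-\gamma}$. Since $N>2+\gamma d$, Hardy's inequality yields
$$r^{-2-\sigma}\int_{S\cap\{\rho<\rho'\}}\phi^2\le C\omega(\rho')^\gamma\,\mathcal E(\phi).$$
On $S\cap\{\rho<4\bar\rho\}$ we have $A\ge cr^{-\sigma}\omega(\bar\rho)^{-\gamma}$. On each cross-section, Poincaré's inequality gives
$$\int_{D_{4\bar\rho}}\phi^2\le C\Big(\frac{\bar\rho}{\rho'}\Big)^2\Big(\int_{D_{\rho'}}\phi^2+\bar\rho^{\,2}\int_{D_{4\bar\rho}}|\nabla_\zeta\phi|^2\Big).$$
Combining these bounds with (7.3) and (4.1), we obtain
$$\int_S|f|\phi^2\le\frac C{\bar\rho}\Big[\Big(\frac{\omega(\rho')}{\omega(\bar\rho)}\Big)^\gamma+\bar\rho^{\,2}\Big]\mathcal E(\phi)\le\frac C{\bar\rho}\big(\bar\rho^{\,5\gamma}+\bar\rho^{\,2}\big)\mathcal E(\phi).$$
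This proves (7.7).

On $S$ we have $|f|+|F|\le Cr^{-C}$. Test the equation with $|Y_r|^{m-2}Y_r$, where $m>4$. By (7.7) with $\phi=|Y_r|^{m/2}$, the sources on the set $\{|Y_r|\ge C_m\bar\rho\}$ are absorbed by the dissipation. Hence $\int|Y_r|^m\le C_mr^{-C}\bar\rho^{\,m-2}$ at each time, with the exponent $C$ independent of $m$. So the space-time measure of $\{|Y_r|>\bar\rho^{1/2}\}$ is at most $C_mr^{-C}\bar\rho^{\,m/2-2}$.

The De Giorgi–Stampacchia iteration [15, Ch. III] uses only $A\ge cI$, and gives
$$\sup|Y_r|\le\bar\rho^{1/2}+Cr^{-C}\big|\{|Y_r|>\bar\rho^{1/2}\}\big|^{1/(N+2)} .$$
It remains to fix $m$ large. ∎

### 7.3. The sources inside the inner balls

**Lemma 7.4.** *Let $2h\le\tau\le2\tau_{i_*}$ and $\ell=\tau^{1/(2+\sigma)}$. If $U$ is a symmetric solution of $U_t=\operatorname{div}(A\nabla U)$ on $(-\tau,0]$ with zero lateral data, then*
$$\sup_{\Omega'\cap B_R}|U(\cdot,0)|^2\le C\ell^{-N}\|U(\cdot,-\tau)\|_{L^2}^2 .$$

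**Proof.** Recall that $2+\sigma\ge d+1/2$. By (6.2), on $(-\tau,0]$ we have $A\ge c\max(|X|,\ell)^{-\sigma}$ everywhere, and $A\le C|X|^{-\sigma}$ outside $\Omega'\cup B_\ell$.

For symmetric $\phi\in W^{1,2}_0(B_R)$ supported in $\Omega\cup B_{2\ell}$ and extended by zero, we claim that
$$\|\phi\|_{L^{2N/(N-2)}}^2\le C\ell^{-2}\Big(\tau\mathcal E(\phi)+\int\phi^2\Big).\tag{7.8}$$
On $B_{2\ell}$ this is Sobolev's inequality. Cover the rest of $\Omega$, with bounded overlap, by sets of revolution generated by cubes in the variables $(x,|y|,z)$. At distance $r\ge\ell$ from the origin, take cubes of side $c(\tau r^{-\sigma})^{1/2}$. Such a set has volume comparable to
$$r^N(\ell/r)^{3(2+\sigma)/2}\ge\ell^N .$$
Apply the three-dimensional Sobolev inequality on each cube and sum. This gives (7.8).

Now use Moser's iteration with cutoff functions that equal $1$ on $\Omega'\cup B_\ell$ and are supported in $\Omega\cup B_{2\ell}$. The $j$-th cutoff function $\vartheta$ can be chosen with $|\nabla\vartheta|\le C2^j/|X|$, so that $A\nabla\vartheta\cdot\nabla\vartheta\le C4^j/\tau$. With (7.8), the iteration bounds the supremum by $C\ell^{-N}\tau^{-1}\iint U^2$. The $L^2$ norm of $U$ does not increase in time, and the lemma follows. ∎

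### 7.4. Proof of Theorem 7.1

By linearity we split $Y=q-Z$ on $(-2\tau_{i_*},0]$ into four parts.

*The lateral data.* They equal $\Theta-\bar\Theta$. By the maximum principle they contribute at most $CR^{\beta_2}$.

*The sources outside the balls $B_{5s_i}$.* By Lemma 7.3, summed over dyadic $r$, they contribute at most $CR^{\beta_2/2}$.

*The sources in $B_{5s_i}\times I_i$ with $i\ge1$, the jumps of $Z$ at the times $-\tau_i$, and the initial data.* Each of these produces a solution of the homogeneous equation on an interval $(-\tau,0]$. Here $\tau=\tau_i$, or $\tau=2\tau_{i_*}$ for the initial data. By (7.6) and the energy inequality, its squared $L^2$ norm at time $-\tau$ is at most $Cs(\tau)^N\tau^{-6}$. For the initial data we use $R\le Cs(2\tau_{i_*})$. By Lemma 7.4, its square on $\Omega'$ at time $0$ is at most
$$C\tau^{\,N\left(\frac1{d+2\beta}-\frac1{d+1/2}\right)-6}\le C\tau .$$
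The last inequality holds for $N$ above an absolute constant, because $d\le d_*$. These parts sum to at most $C\tau_*^{1/2}$.

*The sources in $B_{5s_0}\times I_0$, and $F_\varkappa$.* Call this part $Y_0$. For $\varkappa$ small enough, (7.6) gives
$$\|Y_0(\cdot,0)\|_{L^2}^2\le Ch^{N/(d+\beta)-6}.\tag{7.9}$$

For small $R$ we have $5s_0<s(h)/2$. The estimates above then show that
$$|q(\cdot,0)-\Theta|\le\eta/4+|Y_0(\cdot,0)|\quad\text{on }\Omega'\cap\{s(h)/2\le|X|<R\}.$$
On this set $q(\cdot,0)-\Theta$ has Lipschitz constant at most $C/h$. If (7.1) failed at some point, then by symmetry $|Y_0(\cdot,0)|\ge\eta/4$ on a set of measure at least $c(\eta h)^3s(h)^{N-3}$. By (7.9),
$$c\,\eta^5h^{3+N/(d+2\beta)}\le Ch^{N/(d+\beta)-6}.$$
For $N$ above an absolute constant,
$$N\Big(\frac1{d+\beta}-\frac1{d+2\beta}\Big)\ge10 .$$
We would then have $\eta^5\le Ch\le2C\tau_*$, which is false for small $R$. This completes the induction. ∎

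## 8. Completion of the proof of Theorem 1.1

All the restrictions on $N$ involve only absolute constants, and together they define $N_0$. For $N\ge N_0$, take $p$ and $w$ from Theorem 4.1. Given $\eta$, which we may assume small, take $R$ and $u$ from Theorems 6.1 and 7.1. The solution is Lipschitz, by $0\le u_t\le1$ and (R1).

We have $\Theta=1$ on $\Gamma_1$ and $\Theta=0$ on $\Gamma_2$, and $s(h)\to0$ as $h\to0$. So (7.1) gives the two inequalities of the theorem.

Finally, suppose that $m\le u_t\le M$ almost everywhere in a neighbourhood of $(0,0)$. Since $u$ is Lipschitz, all its difference quotients in time lie in $[m,M]$ in a smaller neighbourhood. Both cones meet this neighbourhood, so $m\le\eta$ and $M\ge1-\eta$. Theorem 1.1 is proved. ∎
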